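\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Lhg}{\widehat{\mathfrak g}}
\newcommand{\bu}{\mathbf U}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Fusion products of Demazure modules without characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
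Let $\lie g$ be a complex simple Lie algebra. A theorem of Venkatesh identifies the Demazure module $D(\ell,\ell\mu_1+\cdots+\ell\mu_m+\lambda)$ for the current algebra $\lie g[t]$ with the fusion product of the modules $D(\ell,\ell\mu_j)$ and the irreducible module $V(\lambda)$. Here the $\mu_j$ are dominant coweights and $\ell\Lambda_0+\lambda$ is dominant. We give a short proof, uniform in $\lie g$, that needs only the defining relations of Demazure modules and textbook facts. The character computation of the earlier proofs is replaced by one explicit vector in the completion of an integrable module. The same proof gives the known extension to every dominant weight $\lambda$, with $D(\ell,\lambda)$ in place of $V(\lambda)$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\lie g$ be a finite--dimensional complex simple Lie algebra. Its current algebra $\lie g[t]=\lie g\otimes\CC[t]$ lies in the untwisted affine algebra $\Lhg$, and so it acts on the integrable highest weight $\Lhg$--modules. An extremal vector of level $\ell$ and dominant $\lie g$--weight $\lambda$ generates a finite--dimensional graded $\lie g[t]$--module, the Demazure module $D(\ell,\lambda)$. A second source of graded modules is the fusion product of Feigin and Loktev \cite{FL}, which is a graded version of the tensor product. The two constructions are related as follows.

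\begin{thm*}
Let $\ell\in\NN$, let $\lambda$ be a dominant weight, and let $\mu=\mu_1+\cdots+\mu_m$ be a sum of dominant coweights. For every choice of distinct fusion parameters,
$$D(\ell,\ell\mu+\lambda)\cong D(\ell,\ell\mu_1)*\cdots*D(\ell,\ell\mu_m)*D(\ell,\lambda)$$
as graded $\lie g[t]$--modules. If $\ell\Lambda_0+\lambda$ is dominant, the last factor is the irreducible module $V(\lambda)$.
\end{thm*}

The full statement, Theorem \ref{main}, also provides a surjection when the factors have different levels. The case $\lambda=0$ of the isomorphism is due to Fourier and Littelmann \cite{FoL2}. The surjection, together with the isomorphism for dominant $\ell\Lambda_0+\lambda$, is the main theorem of Venkatesh \cite[Theorem 2]{V}. The condition on $\lambda$ was removed by Chari, Shereen, Venkatesh and Wand \cite{CSVW} for the classical types and $G_2$, and by Venkatesh and Viswanath \cite{VV} in general. Our contribution is the proof.

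The earlier proofs have two steps. First, the defining relations of the Demazure module show that it maps onto the fusion product. In \cite{V,CSVW} these relations are used in a reduced form established in \cite{CV}. Second, the dimensions of the two sides are compared, and this is where the difficulty lies. The comparison rests on the Demazure character formula for Kac--Moody algebras, on lengths in the extended affine Weyl group, and on the calculus of Demazure operators developed in \cite{FoL1}. For general $\lambda$ it also needs a statement about alcoves, proved in \cite{VV}. For $\lambda=0$, Zhu \cite[Theorem 1.2.2]{Z} obtained the comparison geometrically, from line bundles on a flat family of convolution varieties.

We use none of these tools. Let $v$ be the extremal vector that generates $D(\ell,\ell\mu+\lambda)$, and consider the formal sum
$$u=\exp\Big(\sum_{n\ge1}\frac{\mu\otimes t^{-n}}{n}\Big)v .$$
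Since $v$ is the leading term of $u$, the module $\bu(\lie g[t])u$ is at least as large as $D(\ell,\ell\mu+\lambda)$. On the other hand, $u$ satisfies the relations of $D(\ell,\lambda)$ at $t=0$ and those of $D(\ell,\ell\mu)$ at $t=1$. Hence
$$\dim D(\ell,\ell\mu+\lambda)\ \le\ \dim\bu(\lie g[t])u\ \le\ \dim D(\ell,\ell\mu)\,\dim D(\ell,\lambda),$$
and this inequality is all that the second step requires. We carry out the first step with the original relations, so \cite{CV} is not needed either.

The only substantial result that we quote is the Joseph--Polo--Mathieu presentation of Demazure modules (Theorem \ref{pres}). It is a deep theorem and we do not reprove it. All the proofs of the fusion product decomposition cited above start from it as well, and it serves as the working definition of $D(\ell,\lambda)$ in \cite{V}. In those proofs it yields only the surjection.

Several ingredients of our argument are borrowed. The first step follows the method of \cite{FoL2,CV,V}, with an averaging argument added to handle unequal levels. The exponential above is the creation half of the vertex operator of Frenkel and Kac \cite{FK}, and such exponentials appear at arbitrary level in Li's work on simple currents \cite{Li}. Separating the points $0$ and $1$ by the Chinese remainder theorem is standard; see \cite{CP,FL}. Finally, $u$ can be viewed as an algebraic counterpart of the point $t^\lambda(t-1)^\mu$ in the Beilinson--Drinfeld degeneration studied in \cite{Z,DFF}.

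Section \ref{prelim} fixes notation, and Section \ref{dem} collects what we need about Demazure modules. In Section \ref{fusion} we state the main theorem and deduce it from the dimension inequality. That inequality is proved in Section \ref{bound}.

\section{Preliminaries}\label{prelim}

We work over $\CC$. The non--negative and the positive integers are denoted by $\ZZ_+$ and $\NN$, and $[a]_+=\max\{0,a\}$.

\subsection{} Fix a triangular decomposition $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$. Let $R\supset R^+$ be the roots and the positive roots, $Q^+$ the $\ZZ_+$--span of $R^+$, $\Theta$ the highest root and $P^+$ the set of dominant integral weights. We identify $\lie h$ with $\lie h^*$ through the invariant form with $(\Theta,\Theta)=2$. The coroot of $\alpha\in R$ is then $h_\alpha=d_\alpha\alpha$, where $d_\alpha=2/(\alpha,\alpha)$. Choose root vectors $x_\alpha$ with $[x_\alpha,x_{-\alpha}]=h_\alpha$, so that $(x_\alpha,x_{-\alpha})=d_\alpha$. For $\alpha\in R^+$ we write $x^\pm_\alpha=x_{\pm\alpha}$. Put
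$$\Gamma=\{\mu\in P^+:(\mu,\alpha)\in\ZZ\ \text{ for all }\alpha\in R\},\qquad \mathcal P^+_\ell=\{\lambda\in P^+:\lambda(h_\Theta)\le\ell\}.$$
Thus $\Gamma$ is the set of dominant coweights. In terms of the simple roots $\alpha_i$ and the fundamental weights $\omega_i$, it equals $\sum_i\ZZ_+d_{\alpha_i}\omega_i$. It contains $\Theta$.

\subsection{} The powers of $t$ give a grading of $\lie g[t]$ and of its enveloping algebra $\bu(\lie g[t])$. For a $\lie g[t]$--module $V$ and $z\in\CC$, let $V^z$ be the same space with $x\otimes f(t)$ acting as $x\otimes f(t+z)$. The irreducible $\lie g$--module $V(\lambda)$ is regarded as a graded $\lie g[t]$--module killed by $\lie g\otimes t\CC[t]$. Then $V(\lambda)^z$ is the evaluation module $\ev_zV(\lambda)$.

\subsection{Affine Lie algebra} In $\Lhg=\lie g\otimes\CC[t,t^{-1}]\oplus\CC K\oplus\CC d$ the element $K$ is central, $[d,x\otimes t^s]=s\,x\otimes t^s$, and
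\begin{equation}\label{bracket}
[x\otimes f,\,y\otimes g]=[x,y]\otimes fg+(x,y)\Res(f'g)K,
\end{equation}
where $\Res$ is the coefficient of $t^{-1}$. For $\eta\in\lie h^*$, the weight $\ell\Lambda_0+\eta+s\delta$ restricts to $\eta$ on $\lie h$ and takes the values $\ell$ and $s$ on $K$ and $d$. Its square length is $(\eta,\eta)+2\ell s$. For $\lambda\in P^+$ and $\ell\in\NN$, the weight $\ell\Lambda_0+\lambda$ is dominant exactly when $\lambda\in\mathcal P^+_\ell$.

Let $V(\Lambda)$ be the irreducible $\Lhg$--module with dominant integral highest weight $\Lambda$. The eigenspaces $V(\Lambda)[s]$ of $d$ are finite--dimensional $\lie g$--modules, and they vanish for large $s$. By \cite[Proposition 11.4(a)]{K},
\begin{equation}\label{norm}
(\xi,\xi)\le(\Lambda,\Lambda)\quad\text{for every weight $\xi$ of $V(\Lambda)$.}
\end{equation}

\section{Demazure Modules}\label{dem}

This section recalls the definition and the presentation of $D(\ell,\nu)$, and records two consequences of \eqref{norm}.

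\subsection{}\label{defn} Let $\ell\in\NN$ and $\nu\in P^+$, and let $\Lambda$ be the dominant weight in the orbit of $\ell\Lambda_0+\nu$ under the affine Weyl group. Choose a non--zero vector $v_{\ell,\nu}\in V(\Lambda)$ of weight $\ell\Lambda_0+\nu$; it is unique up to a scalar. The $\lie g$--stable Demazure module of level $\ell$ and weight $\nu$ is
$$D(\ell,\nu)=\bu(\lie g[t])v_{\ell,\nu}\ \subset\ \bigoplus_{s\ge0}V(\Lambda)[s].$$
It is finite--dimensional and graded, with $v_{\ell,\nu}$ in grade zero. If $\nu\in\mathcal P^+_\ell$, then $v_{\ell,\nu}$ is the highest weight vector of $V(\Lambda)$. It is then killed by $\lie g\otimes t\CC[t]$, and so $D(\ell,\nu)\cong V(\nu)$.

\subsection{} Defining relations for Demazure modules were found by Joseph \cite{J} and Polo \cite{P} in finite type, and by Mathieu \cite{M} for Kac--Moody algebras. We use the formulation for $\lie g[t]$ in \cite[Proposition 3.6]{N}; see also \cite[Corollary 1]{FoL2}.

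\begin{thm}\label{pres}
The $\lie g[t]$--module $D(\ell,\nu)$ is presented by the generator $v=v_{\ell,\nu}$ and the relations
\begin{gather}
(\lie n^+\otimes\CC[t])v=0,\qquad (h\otimes f)v=f(0)\nu(h)v\quad(h\in\lie h,\ f\in\CC[t]),\label{rel1}\\
(x^-_\alpha\otimes t^p)^{[\nu(h_\alpha)-d_\alpha\ell p]_++1}\,v=0\quad(\alpha\in R^+,\ p\in\ZZ_+).\label{rel2}
\end{gather}
\end{thm}

\subsection{}\label{extremal} We shall also apply negative powers of $t$, and polynomials other than monomials, to the generator.

\begin{lem}
The vector $v=v_{\ell,\nu}\in V(\Lambda)$ has the following properties.
\begin{enumerate}
\item[(i)] If $\alpha\in R$, $p\in\ZZ$ and $\ell p+(\nu,\alpha)\ge0$, then $(x_\alpha\otimes t^p)v=0$.
\item[(ii)] If $\alpha\in R^+$, $p\in\ZZ_+$, $f\in t^p\CC[t]$ and $r>[\nu(h_\alpha)-d_\alpha\ell p]_+$, then $(x^-_\alpha\otimes f)^rv=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $(\Lambda,\Lambda)=(\nu,\nu)$. The square length of the weight of the vector in (i) exceeds this by $(\alpha,\alpha)+2(\ell p+(\nu,\alpha))>0$. The vector in (ii) is a sum of vectors of weights $\ell\Lambda_0+\nu-r\alpha+s\delta$ with $s\ge rp$. For these the excess is at least
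$$r^2(\alpha,\alpha)-2r(\nu,\alpha)+2\ell rp=r(\alpha,\alpha)\big(r-\nu(h_\alpha)+d_\alpha\ell p\big)>0.$$
Both vectors therefore vanish by \eqref{norm}.
\end{proof}

\section{Demazure Modules as Fusion Products}\label{fusion}

After recalling the construction of \cite{FL}, we state the main theorem and reduce it to an inequality between dimensions.

\subsection{}\label{leading} Let $V$ be a $\lie g[t]$--module generated by $w$. Let $F^rV$ be the span of the vectors $aw$, where $a\in\bu(\lie g[t])$ is homogeneous of grade at most $r$. Then $\gr V=\bigoplus_{r\ge0}F^rV/F^{r-1}V$ is a graded $\lie g[t]$--module, generated by the class $\overline w$ of $w$. It follows at once from the definition that
\begin{equation}\label{top}
\text{if $a\in\bu(\lie g[t])$ kills $w$, then the top grade component of $a$ kills $\overline w$.}
\end{equation}

Let $V_1,\dots,V_m$ be finite--dimensional graded $\lie g[t]$--modules generated by $v_1,\dots,v_m$, and let $z_1,\dots,z_m\in\CC$ be distinct. The vector $v_1\otimes\cdots\otimes v_m$ generates $V_1^{z_1}\otimes\cdots\otimes V_m^{z_m}$, by the Chinese remainder theorem \cite[Proposition 1.4]{FL}. The associated graded module is the fusion product $V_1*\cdots*V_m$ with parameters $z_j$. Its dimension is $\prod_j\dim V_j$.

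\subsection{} We can now state the result in full.

\begin{thm}\label{main}
Let $\lambda\in P^+$, $\mu,\mu_1,\dots,\mu_m\in\Gamma$ and $\ell,\ell_1,\dots,\ell_m\in\NN$ satisfy
$$\ell\mu=\ell_1\mu_1+\cdots+\ell_m\mu_m,\qquad \mu(h_\alpha)\ge\sum_{j=1}^m\mu_j(h_\alpha)\quad(\alpha\in R^+).$$
For every choice of distinct parameters there is a surjection of graded $\lie g[t]$--modules
$$D(\ell,\ell\mu+\lambda)\longrightarrow D(\ell_1,\ell_1\mu_1)*\cdots*D(\ell_m,\ell_m\mu_m)*D(\ell,\lambda).$$
It is an isomorphism if $\ell_1=\cdots=\ell_m=\ell$. If moreover $\lambda\in\mathcal P^+_\ell$, then
$$D(\ell,\ell\mu+\lambda)\cong D(\ell,\ell\mu_1)*\cdots*D(\ell,\ell\mu_m)*V(\lambda).$$
In particular, $D(\ell,N\ell\Theta+\lambda)\cong D(\ell,\ell\Theta)^{*N}*V(\lambda)$ for $\lambda\in\mathcal P^+_\ell$ and $N\in\NN$.
\end{thm}

\begin{cor}
For $\mu_1,\dots,\mu_m\in\Gamma$ and $\lambda\in P^+$, the isomorphism class of the fusion product $D(\ell,\ell\mu_1)*\cdots*D(\ell,\ell\mu_m)*D(\ell,\lambda)$ does not depend on the parameters.
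\end{cor}

\subsection{}\label{ineq} The isomorphism comes from the following estimate. Its proof is given in Section \ref{bound} and does not use Theorem \ref{main}.

\begin{prop}
For all $\ell\in\NN$, $\mu\in\Gamma$ and $\lambda\in P^+$,
$$\dim D(\ell,\ell\mu+\lambda)\le\dim D(\ell,\ell\mu)\,\dim D(\ell,\lambda).$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\nu=\ell\mu+\lambda$. Let $v_j$ and $z_j$ be the generator and the parameter of $D(\ell_j,\ell_j\mu_j)$, and let $v_0$ and $z_0$ be those of $D(\ell,\lambda)$. Set $w=v_1\otimes\cdots\otimes v_m\otimes v_0$. By Theorem \ref{pres}, the surjection exists once we know that $\overline w$ satisfies \eqref{rel1} and \eqref{rel2}. The vector $w$ has weight $\nu$, is killed by $\lie n^+\otimes\CC[t]$, and is an eigenvector of $\lie h\otimes\CC[t]$. So \eqref{rel1} follows from \eqref{top}.

To prove \eqref{rel2}, fix $\alpha\in R^+$ and $p\in\ZZ_+$, and put
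$$k=(\mu,\alpha),\qquad k_j=(\mu_j,\alpha),\qquad q=\min\{p,k\}.$$
The hypotheses give $\sum_jk_j\le k$ and $\sum_j\ell_jk_j=\ell k$. Form a list of $k$ numbers by taking $k_j$ copies of $\ell_j$ for each $j$ and filling up with zeros. The list has sum $\ell k$, so its $q$ largest entries have sum at least $\ell q$. If $a_j$ of these entries come from the index $j$, then
$$0\le a_j\le k_j,\qquad \sum_{j=1}^ma_j\le q,\qquad \sum_{j=1}^m\ell_ja_j\ge\ell q .$$

Put $a_0=p-q$, and choose a monic polynomial $f$ of degree $p$ that is divisible by $\prod_{j=0}^m(t-z_j)^{a_j}$. On the factor with parameter $z_j$, the element $x^-_\alpha\otimes f$ acts as $x^-_\alpha\otimes f(t+z_j)$, and $f(t+z_j)\in t^{a_j}\CC[t]$. By Lemma \ref{extremal}(ii), the $(r_j+1)$--st power of this operator kills $v_j$, where
$$r_0=[\lambda(h_\alpha)-d_\alpha\ell(p-q)]_+,\qquad r_j=d_\alpha\ell_j(k_j-a_j)\quad(1\le j\le m).$$
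Let $r=[\nu(h_\alpha)-d_\alpha\ell p]_+$. Then
$$\sum_{j=0}^mr_j\ \le\ [\lambda(h_\alpha)-d_\alpha\ell(p-q)]_++d_\alpha\ell(k-q)\ =\ r,$$
where the equality holds both for $q=p$ and for $q=k$ because $\nu(h_\alpha)=\lambda(h_\alpha)+d_\alpha\ell k$. The multinomial theorem now gives $(x^-_\alpha\otimes f)^{r+1}w=0$. By \eqref{top} we get $(x^-_\alpha\otimes t^p)^{r+1}\overline w=0$, which is \eqref{rel2}.

Suppose now that all the $\ell_j$ equal $\ell$, so that $\mu=\sum_j\mu_j$. Applying Proposition \ref{ineq} $m$ times gives
$$\dim D(\ell,\nu)\le\dim D(\ell,\lambda)\prod_{j=1}^m\dim D(\ell,\ell\mu_j).$$
The right side is the dimension of the fusion product, so the surjection is an isomorphism. The last two assertions follow because $D(\ell,\lambda)\cong V(\lambda)$ for $\lambda\in\mathcal P^+_\ell$ and $\Theta\in\Gamma$.
\end{proof}

\section{Proof of Proposition \ref{ineq}}\label{bound}

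Throughout this section we write
$$\lambda_0=\lambda,\qquad\lambda_1=\ell\mu,\qquad\nu=\lambda_0+\lambda_1,\qquad v=v_{\ell,\nu}\in V(\Lambda).$$
We construct a $\lie g[t]$--module $M$ whose dimension lies between the two sides of the proposition.

\subsection{The vector $u$} Let $\overline V=\prod_{s\in\ZZ}V(\Lambda)[s]$, and let $\CC((t^{-1}))$ be the field of Laurent series with finitely many positive powers of $t$. The Lie algebra $\lie g\otimes\CC((t^{-1}))\oplus\CC K$, with bracket \eqref{bracket}, acts on $\overline V$, and $K$ acts by $\ell$. Indeed, the grades of $V(\Lambda)$ and the exponents of each series are bounded above, so only finitely many terms contribute to any given grade. We regard $A=\CC[t,t^{-1},(t-1)^{-1}]$ as a subring of $\CC((t^{-1}))$ by expanding at infinity. For $f\in A$ and $j\in\{0,1\}$, let $\ord_jf$ be the order of vanishing of $f$ at $t=j$.

Viewing $\mu$ as an element of $\lie h$, define
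$$H=\mu\otimes\sum_{n\ge1}\frac{t^{-n}}n=-\mu\otimes\log(1-t^{-1}),\qquad u=e^Hv,\qquad M=\bu(\lie g[t])u\subset\overline V.$$
The operator $H^n$ lowers grades by at least $n$. Hence $e^{\pm H}$ are well defined on $\overline V$, and the identity $e^{-H}Xe^H=e^{-\ad H}X$ holds for all $X\in\lie g\otimes\CC((t^{-1}))$.

Choose homogeneous elements $b_i\in\bu(\lie g[t])$ such that the vectors $b_iv$ form a basis of $D(\ell,\nu)$. Each $b_iu$ equals $b_iv$ plus terms of lower grade. A non--trivial linear relation among the $b_iu$ would give, in the top grade involved, one among the $b_iv$. Therefore
\begin{equation}\label{lower}
\dim D(\ell,\nu)\le\dim M.
\end{equation}

\subsection{}\label{two} The effect of $e^H$ is to move the part $\lambda_1$ of the weight $\nu$ from $t=0$ to $t=1$.

\begin{lem}
The vector $u$ has the following properties.
\begin{enumerate}
\item[(i)] If $\alpha\in R$, $f\in A$ and $\ell\ord_jf+(\lambda_j,\alpha)\ge0$ for $j=0,1$, then $(x_\alpha\otimes f)u=0$. In particular, $(\lie n^+\otimes\CC[t])u=0$.
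\item[(ii)] If $h\in\lie h$ and $f\in\CC[t]$, then $(h\otimes f)u=\big(f(0)\lambda_0(h)+f(1)\lambda_1(h)\big)u$.
\item[(iii)] If $\alpha\in R^+$, $f\in\CC[t]$ and $r>\nu(h_\alpha)$, then $(x^-_\alpha\otimes f)^ru=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $k=(\mu,\alpha)$, which is an integer because $\mu\in\Gamma$. On $x_\alpha\otimes\CC((t^{-1}))$ the operator $-\ad H$ is multiplication by $k\log(1-t^{-1})$. Hence
$$(x_\alpha\otimes f)u=e^H(x_\alpha\otimes g)v,\qquad g=t^{-k}(t-1)^kf.$$
The hypothesis for $j=1$ says that $\ord_1g\ge0$, so $g\in\CC[t,t^{-1}]$. The hypothesis for $j=0$ says that $\ell\ord_0g+(\nu,\alpha)\ge0$. So $(x_\alpha\otimes g)v=0$ by Lemma \ref{extremal}(i).

(ii) By \eqref{bracket} we have $[h\otimes f,H]=\mu(h)(f(1)-f(0))K$, which is central. Together with \eqref{rel1} this gives
$$(h\otimes f)u=\big(f(0)\nu(h)+\ell\mu(h)(f(1)-f(0))\big)u,$$
as claimed.

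(iii) By (i), (ii) and the Poincar\'e--Birkhoff--Witt theorem, the $\lie h$--weights of $M$ lie in $\nu-Q^+$. So $(x^+_\alpha)^{r+1}$ kills the vector $y=(x^-_\alpha\otimes f)^ru$. The eigenvalue of $h_\alpha$ on $y$ is $\nu(h_\alpha)-2r\le-(r+1)$. In a finite--dimensional $\lie{sl}_2$--module, $(x^+_\alpha)^{r+1}$ is injective on such an eigenspace. Applying this to the component of $y$ in each $V(\Lambda)[s]$ gives $y=0$.
\end{proof}

\subsection{Separating the two points}\label{local} Choose $N\in\NN$ with $\ell N\ge(\lambda_j,\alpha)$ for all $\alpha\in R$ and $j=0,1$. Let $I$ be the ideal of $\CC[t]$ generated by $t^N(t-1)^N$. By Lemma \ref{two}(i) and (ii), the ideal $\lie g\otimes I$ of $\lie g[t]$ kills $u$, and hence it kills $M$. Write
$$1=e_0+e_1,\qquad e_0\in(t-1)^N\CC[t],\quad e_1\in t^N\CC[t].$$
Then $e_0$ and $e_1$ are orthogonal idempotents modulo $I$, and $e_j(i)=\delta_{i,j}$ for $i,j\in\{0,1\}$. The formulas
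$$\rho_j(x\otimes f)=x\otimes e_j(t)f(t-j),\qquad j=0,1,$$
therefore define two commuting actions of $\lie g[t]$ on $M$. The original action is recovered from
\begin{equation}\label{sum}
x\otimes f=\rho_0(x\otimes f)+\rho_1\big(x\otimes f(t+1)\big).
\end{equation}

\begin{lem}
For $j=0,1$, the vector $u$ satisfies the defining relations of $D(\ell,\lambda_j)$ with respect to the action $\rho_j$.
\end{lem}

\begin{proof}
The relations \eqref{rel1} follow from Lemma \ref{two}(i) and (ii). For \eqref{rel2}, fix $\alpha\in R^+$ and $p\in\ZZ_+$, and put
$$X=x^-_\alpha\otimes(t-j)^pe_j,\qquad Y=x^+_\alpha\otimes(t-j)^{-p},\qquad n=\lambda_j(h_\alpha)-d_\alpha\ell p=d_\alpha\big((\lambda_j,\alpha)-\ell p\big).$$
Since $X=\rho_j(x^-_\alpha\otimes t^p)$, we have to show that $X^{[n]_++1}u=0$. The polynomial $(t-j)^pe_j$ vanishes to order $p$ at $j$ and to order at least $N$ at the other point. So if $n\le0$, Lemma \ref{two}(i) gives $Xu=0$.

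Suppose that $n>0$. Then Lemma \ref{two}(i) gives $Yu=0$. Since $\Res\big(e_j/(t-j)\big)=e_j(j)=1$, the bracket \eqref{bracket} yields
$$[Y,X]=h_\alpha\otimes e_j-d_\alpha pK.$$
On $M$ this operator is $\rho_j(h_\alpha)-d_\alpha\ell p$, so it acts on $X^iu$ by the scalar $n-2i$. It follows that
$$YX^{r+1}u=\sum_{i=0}^rX^{r-i}[Y,X]X^iu=(r+1)(n-r)X^ru\qquad(r\in\ZZ_+).$$
By Lemma \ref{two}(iii) there is a largest $r$ with $X^ru\ne0$. For this $r$ the left side is zero. Hence $r=n$, and $X^{n+1}u=0$.
\end{proof}

\subsection{End of the proof} By Lemma \ref{local} and Theorem \ref{pres}, if $a\in\bu(\lie g[t])$ kills $v_{\ell,\lambda_j}$, then $\rho_j(a)u=0$. As $\rho_0$ and $\rho_1$ commute, there is a well--defined linear map
\begin{equation}\label{onto}
D(\ell,\lambda_0)\otimes D(\ell,\lambda_1)\longrightarrow M,\qquad av_{\ell,\lambda_0}\otimes bv_{\ell,\lambda_1}\longmapsto\rho_0(a)\rho_1(b)u .
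\end{equation}
Its image contains $u$ and is stable under $\lie g[t]$ by \eqref{sum}, so the map is onto. Together with \eqref{lower} this gives
$$\dim D(\ell,\ell\mu+\lambda)\le\dim M\le\dim D(\ell,\lambda)\,\dim D(\ell,\ell\mu).$$
This proves Proposition \ref{ineq}, and with it Theorem \ref{main}.\hfill\qedsymbol

\begin{rem}
By Theorem \ref{main}, both inequalities are equalities. So \eqref{onto} is an isomorphism of $\lie g[t]$--modules $D(\ell,\lambda)^0\otimes D(\ell,\ell\mu)^1\cong M$. The tensor product thus lies inside $\overline V$, and the leading terms of its elements span the Demazure module $D(\ell,\ell\mu+\lambda)$.
\end{rem}

\end{document}
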